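\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\iR}{\mathsf{R}}
\newcommand{\iG}{\mathsf{G}}
\newcommand{\iP}{\mathsf{P}}
\newcommand{\iT}{\mathsf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Zeta Functions of Inseparable Polynomial Maps]{Universality of the Artin-Mazur Zeta Function for Inseparable Polynomial Maps of $\A^N(\overline{\F}_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rationality of the zeta function of Frobenius does not extend to polynomial maps that factor through Frobenius, although all of their periodic points are simple. For every prime $p$ we give such a map of $\A^2$ whose Artin-Mazur zeta function has a natural boundary. On $\A^9$ we realize, up to explicit rational terms and a change of variable, the generating function of the solutions of any instance of Post's correspondence problem. As a consequence, rationality of the zeta function of an inseparable polynomial map of $\A^9$ over $\F_p$ is undecidable, and is in fact $\Sigma^0_2$-complete.
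\end{abstract}

\maketitle

\section{Definitions and Preliminaries}

Let $f$ be a self-map of a set $X$, and suppose that each iterate $f^n$ has a finite number $a_n$ of fixed points. Artin and Mazur~\cite{AM} attached to $f$ the power series
\[
\zeta_f(X;t)=\exp\left(\sum_{n=1}^\infty a_n\frac{t^n}{n}\right).
\]
When this series is rational, the $a_n$ obey a linear recurrence. The model case in characteristic $p$ is the Frobenius map of a variety over $\F_p$, where rationality is Dwork's theorem~\cite{Dwork}.

Bridy~\cite{B1} asked which polynomial maps of $\A^1(\Fb)$ have a rational zeta function, and proved transcendence for separable power maps and for certain additive polynomials. Later work treats all dynamically affine maps of the line~\cite{B2,BCH} and endomorphisms of abelian varieties~\cite{BC}. In these results rationality fails because periodic points have irregular multiplicities. For inseparable maps of the line that obstruction disappears.

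\medskip
\noindent\textbf{Example:} If $f\in\Fb[x^p]$ has degree $d>0$, then $f^n(x)-x$ has $d^n$ simple roots, and $\zeta_f=(1-dt)^{-1}$ \cite[Theorem 1]{B1}.
\medskip

Let us call a polynomial map of $\A^N$ over $\F_p$ \emph{inseparable} if all of its components lie in $\F_p[x_1^p,\dots,x_N^p]$, that is, if it factors through Frobenius. Its periodic points are all simple. If it extends to an endomorphism of $\mathbb{P}^N$, then its zeta function is rational by B\'ezout's theorem. There is also a cohomological fixed point formula for any proper map composed with a large power of Frobenius, conjectured by Deligne and proved by Fujiwara~\cite{Fuj}. This suggests the following form of Bridy's question.

\begin{question}
Does every inseparable polynomial map of $\A^N(\Fb)$ have a rational zeta function? If not, which ones do, and what other functions occur?
\end{question}

We show that rationality already fails in the plane, that the zeta functions which occur can record arbitrary computations, and that no effective criterion for rationality exists. The maps in our first two theorems are defined over $\Z_{(p)}$ and have the same zeta function in characteristics $p$ and $0$. Throughout, $p$ is any prime and $K$ is either $\Fb$ or $\C$. A circle is a \emph{natural boundary} of a function if the function continues meromorphically across none of its arcs.

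\begin{thm}\label{plane}
Let $R(x)=x^{p+1}-1$, $S(x)=(x-1)^p$, and
\[
f(x,y)=\bigl(R(x)^pS(x)^py^p,\ S(x)^py^p\bigr).
\]
All periodic points of $f$ in $\A^2(K)$ are simple, and
\begin{equation}\label{planecount}
a_n=1+p^n\sum_{k=0}^n\binom nk p^{n-k}\max\bigl(p^n-(p+1)^k,0\bigr).
\end{equation}
Put $\theta=\log p/\log(p+1)$. Then $\zeta_f(\A^2(K);t)$ is meromorphic inside the circle $|t|=\theta^\theta(1-\theta)^{1-\theta}p^{\theta-3}$, which is a natural boundary. In particular, $\zeta_f$ is transcendental over $\Q(t)$.
\end{thm}

The next theorem is our main result. Let $\Sigma,\Gamma$ be finite alphabets, let $\mu,\nu:\Sigma^*\to\Gamma^*$ be homomorphisms of free monoids, and let $\cL\subseteq\Sigma^*$ be a regular language. Writing $|w|$ for the length of a word $w$, put
\[
c_J=\#\{w\in\cL:\ |w|=J,\ \mu(w)=\nu(w)\}.
\]
For $\cL=\Sigma^*$ this counts the solutions of an instance of Post's correspondence problem~\cite{Post}.

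\begin{thm}\label{universal}
From $(\cL,\mu,\nu)$ one can compute positive integers $A,B,D$ and a polynomial map $f$ of $\A^9$, whose components are $p$-th powers of polynomials over $\Z_{(p)}$, such that all periodic points of $f$ in $\A^9(K)$ are simple and
\begin{equation}\label{formula}
\zeta_f(\A^9(K);t)=\frac{1-At-p\sum_{J\geq1}c_J(Bt)^{2J+2}}{(1-t)(1-Dt)}.
\end{equation}
\end{thm}

For instance, let $\cL=\{0,1\}^*$, let $\Gamma$ have one letter, and let $\mu$ and $\nu$ count zeros and ones respectively. Then $\sum_{J\geq0}c_Js^J=(1-4s^2)^{-1/2}$, so $\zeta_f$ is algebraic of degree $2$. In Section~\ref{undec} we obtain a theta series, and also its subseries selected by a Turing machine. This gives the last theorem.

\begin{thm}\label{undecidable}
Fix $p$ and $N\geq9$. The set of inseparable polynomial maps of $\A^N$ over $\F_p$ with rational zeta function is $\Sigma^0_2$-complete. In particular, neither this set nor its complement is recursively enumerable. Moreover, no computable function of $f$ bounds the degree of $\zeta_f$ whenever $\zeta_f$ is rational.
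\end{thm}

The last assertion contrasts with Bombieri's explicit degree bound for Hasse-Weil zeta functions~\cite{Bom}. Our results concern the inseparable case only. Bridy's conjecture~\cite{B2} that separable maps of the line over $\Fb$ have transcendental zeta functions is not settled here.

The maps above are not proper, and all the irregularity comes from periodic points lost at infinity. There the map degenerates to a multivalued correspondence, which can branch and can therefore carry out a nondeterministic computation. Indeterminacy is known to produce irregular \emph{degree} sequences, by work of Hasselblatt and Propp~\cite{HP} and of Bell, Diller and Jonsson~\cite{BDJ}. Undecidability has been proved for systems of difference equations and inequations by Pogudin, Scanlon and Wibmer~\cite{PSW}, using piecewise polynomial maps, and for a question about return times by Bell~\cite{Bell}. Our encoding of words by integers is the classical one used by Paterson~\cite{Pat}.

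Both constructions are analyzed with the two lemmas below. The \emph{multiplicity} of an isolated solution of a polynomial system is the dimension of its local algebra. The \emph{length} of a finite set of solutions is the sum of their multiplicities.

\begin{lem}\label{mult}
Consider $N$ equations $F_1=\dots=F_N=0$ in $N$ variables.
\begin{enumerate}[i.]
\item Suppose that the coefficients lie in a commutative ring $\mathcal O$ and that, for some positive weights on the variables, $F_i$ is $X_i^{d_i}$ plus terms of smaller weight. Then $\mathcal O[X]/(F_1,\dots,F_N)$ is free over $\mathcal O$ of rank $\prod d_i$.
\item At an isolated solution over $K$, the multiplicity is additive with respect to any factorization of one of the $F_i$.
\item Suppose that, in local coordinates $u_i$ with positive weights, $F_i$ is a nonzero constant times $u_i^{d_i}$ plus terms of larger weight. Then the multiplicity is $\prod d_i$.
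\end{enumerate}
\end{lem}

These facts are standard. In (i) the $F_i$ form a monic Gr\"obner basis, and in (ii) they form a regular sequence. For (iii), take the weights $w_i$ to be integers, substitute $u_i=v_i^{w_i}$, and apply \cite[Corollary 12.4]{Ful}.

\begin{lem}\label{simple}
Let the components of $f:\A^N\to\A^N$ be $p$-th powers of polynomials over $\Z_{(p)}$. Then the fixed points of $f^n$ over $\Fb$ are simple, and so finite in number. If the fixed points over $\C$ form a finite set of the same length, then they are also simple.
\end{lem}

\begin{proof}
Modulo $p$ the Jacobian matrix of $f^n(x)-x$ is $-I$. This proves the first claim. By Hensel's lemma, the fixed points over $\Fb$ lift to distinct fixed points in characteristic $0$, and these account for the whole length.
\end{proof}

It therefore suffices to count periodic points with multiplicity, by an argument valid for both choices of $K$.

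\section{Proof of Theorem 1}

\begin{proof}
The line $y=0$ is mapped to the origin, which is a simple fixed point. Every other fixed point of $f^n$ has an orbit $(x_i,1/\eps_i)$, indexed by $i\in\Z/n\Z$, where
\begin{equation}\label{planesys}
R(x_i)^pS(x_i)^p=\eps_i^px_{i+1},\qquad \eps_i^p=S(x_i)^p\eps_{i+1}.
\end{equation}
Give $x_i$ weight $1$ and $\eps_i$ weight $2p+\frac13$. The left sides dominate, so by Lemma~\ref{mult}(i) this system has length $p^{2n}(2p+1)^n$. Since $\eps_{i+1}=0$ implies $\eps_i=0$, we must subtract exactly the solutions at which all the $\eps_i$ vanish.

Such a solution is a sequence $\sigma=(\sigma_i)$ of roots of $R$. Put $u_i=x_i-\sigma_i$. Let $m_i$ be the order of vanishing of $RS$ at $\sigma_i$, which is $p+1$ if $\sigma_i=1$ and is $1$ otherwise, and put $m_\sigma=\prod m_i$. As $x_{i+1}$ is a local unit, the second equation in \eqref{planesys} may be replaced by
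\[
S(x_i)^p\bigl(R(x_i)^p-x_{i+1}\eps_{i+1}\bigr)=0.
\]
We apply Lemma~\ref{mult}(ii), choosing the first factor for $i$ in a set $I$ and the second factor for $i\notin I$.

Suppose $I$ is nonempty. For $i\in I$, the first factor reduces to $u_i=0$ counted $p(m_i-1)$ times. Once $u_i=0$, the first equation in \eqref{planesys} reduces to $\eps_i=0$ counted $p$ times. If $i-1\notin I$, the second factor at $i-1$ then reduces to $u_{i-1}=0$ counted $p$ times, and we continue backwards. The total over all nonempty $I$ is
\[
p^{2n}\sum_{I\neq\emptyset}\prod_{i\in I}(m_i-1)=p^{2n}(m_\sigma-1).
\]

If $I$ is empty, we eliminate the $\eps_i$ and are left with equations
\[
u_{i+1}^{pm_{i+1}}=(\text{unit})\cdot u_i^{p^2}.
\]
The products of the exponents on the two sides are $p^nm_\sigma$ and $p^{2n}$. They are unequal, since $m_\sigma$ is a power of $p+1$. We may therefore choose weights so that the side with the smaller product has smaller weight in every equation. By Lemma~\ref{mult}(iii) the multiplicity is $p^n\min(m_\sigma,p^n)$.

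Now $\sum_\sigma m_\sigma=(2p+1)^n$, so subtraction gives
\[
a_n-1=p^n\sum_\sigma\bigl(p^n-\min(m_\sigma,p^n)\bigr).
\]
This is \eqref{planecount}, and Lemma~\ref{simple} gives simplicity.

It remains to locate the natural boundary. By the binomial theorem,
\[
a_n=1+\bigl(p^2(p+1)\bigr)^n-\bigl(p(2p+1)\bigr)^n+p^nr_n,
\]
where
\[
r_n=\sum_{k>\theta n}\binom nk p^{n-k}\bigl((p+1)^k-p^n\bigr).
\]
Put $\beta=\theta^{-\theta}(1-\theta)^{\theta-1}p^{2-\theta}$ and $\kappa=(1-\theta)/(p\theta)$. Since $p^5>(p+1)^3$, we have $\theta>3/5\geq(p+1)/(2p+1)$, which means that $(p+1)\kappa<1$. Let $g(x)=((p+1)\kappa)^x-\kappa^x$ for $x>0$, and $g(x)=0$ otherwise. Then
\[
r_n=\beta^n\sum_k\binom nk\theta^k(1-\theta)^{n-k}g(k-\theta n).
\]
By Stirling's formula, $\sqrt n\binom nk\theta^k(1-\theta)^{n-k}$ is uniformly bounded, and it tends to a constant $c>0$ uniformly for bounded $k-\theta n$. As $g$ decays exponentially,
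\[
r_n=c\beta^nn^{-1/2}\bigl(\Psi(\theta n)+o(1)\bigr),\qquad \Psi(x)=\sum_{k\in\Z}g(k-x).
\]
Thus $\zeta_f$ is meromorphic for $|t|<1/(p\beta)$.

The function $\Psi$ is continuous of period $1$. Its $j$-th Fourier coefficient is
\[
\int_0^\infty g(x)e^{2\pi ijx}\,dx=\frac1{\log\kappa+2\pi ij}-\frac1{\log((p+1)\kappa)+2\pi ij}\neq0.
\]
Since $\theta$ is irrational, the averages of $\Psi(\theta n)e^{-2\pi ij\theta n}$ converge to this coefficient by Weyl's theorem. Partial summation now shows that $\sum r_n(pt)^n$ is unbounded as $t$ tends radially to $e^{-2\pi ij\theta}/(p\beta)$. These points are dense on the circle. Hence the circle is a natural boundary of $t\zeta_f'/\zeta_f=\sum a_nt^n$, and so of $\zeta_f$.
\end{proof}

\section{Proof of Theorem 2}

We first describe a machine that tests $\mu(w)=\nu(w)$ using roots of unity. We then place it at infinity for a polynomial map, and count the periodic points that it absorbs.

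\subsection*{The machine}
Identify $\Gamma$ with $\{1,\dots,d-1\}$. For $v=v_1\cdots v_r\in\Gamma^*$ put $[v]=\sum v_id^{i-1}$. The map $v\mapsto[v]$ is injective, $0\leq[v]<d^{|v|}$, and $[vv']=[v]+d^{|v|}[v']$. Choose distinct primes $\ell,m\neq p$ such that $\ell\geq d^{|\mu(\alpha)|}$ and $\ell\geq d^{|\nu(\alpha)|}$ for all $\alpha\in\Sigma$. Let $Q\notin\{p,\ell,m\}$ be a large prime, to be fixed below. We write $\Phi_\ell,\Phi_m$ for the cyclotomic polynomials.

Fix a deterministic finite automaton accepting $\cL$. The set $\cI$ of \emph{instructions} consists of $\iR$ (reset), $\iG$ (grow), $\iT$ (test), and one instruction $\iP_\delta$ for each transition $\delta$ of the automaton. The following pairs of consecutive instructions are \emph{legal}, and no others are:
\begin{itemize}
\item $\iR\iG$ and $\iG\iG$;
\item $\iG\iP_\delta$, if $\delta$ starts at the initial state;
\item $\iP_\delta\iP_{\delta'}$, if $\delta'$ starts where $\delta$ ends;
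\item $\iP_\delta\iT$, if $\delta$ ends at an accepting state.
\end{itemize}

The machine has three registers. An instruction replaces their old values $(\xi',\eta',u')$ by roots $(\xi,\eta,u)$ of the three polynomials in its row below. Here $\alpha$ is the letter read by $\delta$, and $\eps$ is a parameter.
{\small
\[
\begin{array}{c|lll}
\iR&\Phi_\ell(\xi^Q)&\eta^Q-1&\Phi_m(u^Q)\\[3pt]
\iG&\xi^{Q\ell}-\xi'&\eta^Q-(\xi')^{\ell-1}\eta'&u^{Qm}-u'\\[3pt]
\iP_\delta&\xi^Q-(\xi')^{md^{|\mu(\alpha)|}}&\eta^Q-(\eta')^{md^{|\nu(\alpha)|}}&u^Q-\bigl(u'(\xi')^{\ell[\mu(\alpha)]}(\eta')^{[\nu(\alpha)]}\bigr)^m\\[3pt]
\iT&\xi^Q&\eta^Q&u^Q-\Phi_m(u')-\eps
\end{array}
\]
}%
If the previous and the current instruction do not form a legal pair, we substitute $0$ for $\xi',\eta',u'$ in these polynomials. In particular, \emph{the values produced by $\iT$ are never read}.

A \emph{block} is a word $\iR\iG^I\iP_{\delta_1}\cdots\iP_{\delta_J}\iT$ all of whose consecutive pairs are legal. Its transitions spell a word $w\in\cL$ of length $J\geq1$. The block is \emph{accepting} if $I=J$ and $\mu(w)=\nu(w)$. Thus there are $c_J$ accepting blocks of length $2J+2$.

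\begin{prop}\label{machine}
Run a block $b$ up to, but not including, its final $\iT$. All the polynomials encountered have simple roots. If the roots are chosen uniformly and independently at each step, then the probability that the last value of $u$ satisfies $\Phi_m(u)=0$ is $Q^{1-|b|}$ if $b$ is accepting, and is $0$ otherwise.
\end{prop}

\begin{proof}
All values are roots of unity whose orders involve only the primes $\ell,m,Q$. These primes are invertible in $K$, so the roots are simple. We have $\Phi_m(u)=0$ exactly when $u$ has order $m$. We write the group of roots of unity additively and treat its three primary parts separately.

The $m$-parts of $\xi$ and $\eta$ are always zero. The $m$-part of $u$ has order $m$ after $\iR$. Each $\iG$ multiplies this order by $m$, and each $\iP_\delta$ divides it by $m$ until it reaches $1$. So the final order is $m$ if and only if $I=J$.

On the $\ell$-parts, multiplication by $Q$ and by $m$ is invertible. After $\iR\iG^I$, induction on $I$ shows that $\xi$ has order $\ell^{I+1}$, that $\eta=-\ell\xi$, and that $u=0$. Let $\omega$ be the value of $\ell\xi$ at this moment, so that $\omega$ has order $\ell^I$. A second induction shows that after transitions spelling $w$,
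\[
(\ell\xi,\eta,u)=(m/Q)^{|w|}\bigl(d^{|\mu(w)|}\omega,\ -d^{|\nu(w)|}\omega,\ ([\mu(w)]-[\nu(w)])\omega\bigr).
\]
If $I=J$, then $|[\mu(w)]-[\nu(w)]|<\ell^I$. In that case the final $\ell$-part of $u$ vanishes if and only if $\mu(w)=\nu(w)$.

After $j$ steps, the $Q$-parts lie in the cyclic group of order $Q^j$. Condition on all the choices for $\xi$ and $\eta$, which do not depend on $u$. Each step after $\iR$ applies a translation and an automorphism to the $Q$-part of $u$, and then takes a uniformly random preimage under multiplication by $Q$. So after $j$ steps this part is uniformly distributed in the group of order $Q^j$. Take $j=|b|-1$.
\end{proof}

We will run the machine on cyclic words $\sigma\in\cI^{\Z/n\Z}$, for which we need one observation.

\begin{lem}\label{inblock}
Suppose that register values indexed by $k\in\Z/n\Z$ satisfy the equations of a cyclic word $\sigma$, with $\eps=0$. If $\sigma_k=\iT$ and position $k$ is not the end of a block, then $u_k^Q=1$.
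\end{lem}

\begin{proof}
Move backwards from $k$ to the first position $j$ for which $\sigma_{j-1}\sigma_j$ is not legal. This takes fewer than $n$ steps, because $\iT$ has no legal successor. By assumption $\sigma_j\neq\iR$. If $j\neq k$, then $u_j=0$, and the instructions $\iG$ and $\iP_\delta$ preserve the value $u=0$. So whether or not $j=k$, we get $u_k^Q=\Phi_m(0)=1$.
\end{proof}

\subsection*{The map}
Choose monic polynomials $\pi_\sigma\in\Z[s]$, for $\sigma\in\cI$, of a common degree $g$, whose reductions mod $p$ are distinct and irreducible. Their product $\pi$ has simple roots in $K$, and each root of $\pi_\sigma$ will serve as a name for $\sigma$. By the Chinese remainder theorem there are $\chi_\sigma\in\Z_{(p)}[s]$, of degree less than $\deg\pi$, congruent to $1$ mod $\pi_\sigma$ and to $0$ mod the other factors. Their sum is $1$.

Put $E=\ell(\ell-1)m(m-1)$ and $M=QE$. Let $F_{\sigma'\sigma,i}$ be the $i$-th polynomial used by $\sigma$ when it follows $\sigma'$, raised to the power that gives it degree $M$ in the new value of the $i$-th register. For $x=(s,\xi,\eta,u)$ and $x'=(s',\xi',\eta',u')$, define $H(x,x',\eps)=(H_0,H_1,H_2,H_3)$ and $h(x)$ by
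\begin{gather*}
H_0=\pi(s),\qquad H_i=\sum_{\sigma',\sigma}\chi_{\sigma'}(s')\chi_\sigma(s)F_{\sigma'\sigma,i}\quad(i=1,2,3),\\
h=1+\chi_{\iT}(s)(u-1).
\end{gather*}
For $i\geq1$, $H_i$ is a monic polynomial of degree $E$ in the $Q$-th power of the $i$-th register, and its other coefficients do not depend on $Q$. Fix $Q$ larger than their total degrees. Then $H_i$ is the $M$-th power of that register plus terms of smaller total degree. Finally put $q=M\deg h+1$.

For $x,y\in\A^4$ and $z\in\A^1$, with powers of vectors taken coordinatewise, set
\[
f(x,y,z)=\bigl(y,\ z^MH(x,y^p,1/z),\ z^qh(y^p)\bigr)^p.
\]
Since $\deg_\eps H\leq E<M$, the middle components are polynomials divisible by $z$. So the only periodic orbit meeting $z=0$ is the origin, which is a simple fixed point.

Index every other orbit of period dividing $n$ \emph{backwards}, so that $f$ sends $(x_k,y_k,1/\eps_k)$ to $(x_{k-1},y_{k-1},1/\eps_{k-1})$. With their multiplicities, these orbits are the solutions with $\lambda=1$ and all $\eps_k\neq0$ of
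\begin{align}
y_k^p&=x_{k-1},\label{e1}\\
H(x_k,x_{k-1},\eps_k)^p&=\lambda\eps_k^{pM}y_{k-1},\label{e2}\\
\eps_{k+1}^{pq}&=h(x_k)^p\eps_k,\label{e3}
\end{align}
where $k\in\Z/n\Z$. We regard $\lambda$ as a parameter, and call the resulting scheme $W$. Give $\eps_k$ weight $1$, and give the coordinates of $x_k$ and $y_k$ weight $M$. By Lemma~\ref{mult}(i), $W$ is finite and flat over the $\lambda$-line, of degree $D^n$, where
\[
\Delta=p^8gM^3,\qquad A=\Delta\,\#\cI,\qquad D=pqA.
\]
By \eqref{e3}, at each point of $W$ either all the $\eps_k$ vanish or none does. Let $W^0$ be the closed subset where they all vanish.

\subsection*{The count}
The key step is that no periodic point falls into $W^0$ as $\lambda$ varies.

\begin{prop}\label{open}
$W^0$ is open in $W$.
\end{prop}

\begin{proof}
Otherwise some irreducible curve in $W$ meets $W^0$ without lying in it. Its normalization gives a solution of \eqref{e1}--\eqref{e3} in $K[[\tau]]$, including a value of $\lambda$, such that $e_k=\ord\eps_k$ is positive and finite for all $k$. We claim that
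\begin{equation}\label{claim}
\ord h(x_k)\leq e_k\quad\text{for all }k.
\end{equation}
Given this, \eqref{e3} yields $pq\,e_{k+1}\leq(p+1)e_k$. So $e_{k+1}<e_k$ all the way around the cycle, which is absurd.

Denote constant terms by bars, and let the order of a vector be the least order of its coordinates. We have $H(\bar x_j,\bar x_{j-1},0)=0$ for all $j$. So the $\bar s_j$ name a cyclic word $\sigma$, and the $\bar x_j$ form a run of the machine on $\sigma$. By \eqref{e2}, and because $\pi$ has simple roots,
\begin{equation}\label{small}
\ord H(x_j,x_{j-1},\eps_j)\geq Me_j,\qquad \ord(s_j-\bar s_j)\geq Me_j.
\end{equation}
The claim is trivial unless $h(\bar x_k)=0$, that is, unless $\sigma_k=\iT$ and $\bar u_k=0$. Then by Lemma~\ref{inblock} there is a block occupying positions $k_0,\dots,k$. For $k_0\leq j<k$ we have $h(\bar x_j)=1$, so \eqref{e3} gives $e_j=pq\,e_{j+1}\geq Me_{j+1}$.

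We show by induction along the block that
\begin{align}
\ord F_{\sigma_{j-1}\sigma_j,i}(x_j,\bar x_{j-1},\eps_j)&\geq Me_j&&(k_0\leq j\leq k,\ i=1,2,3),\label{ind1}\\
\ord(x_j-\bar x_j)&\geq e_j&&(k_0\leq j<k).\label{ind2}
\end{align}
By \eqref{small}, replacing $s_j$ by $\bar s_j$ in $H_i(x_j,x_{j-1},\eps_j)$ leaves its order at least $Me_j$. Next replace $x_{j-1}$ by $\bar x_{j-1}$. If $j=k_0$ this changes nothing, because $\iR$ ignores both the previous instruction and the old values. If $j>k_0$, the change has order at least $e_{j-1}\geq Me_j$, by \eqref{ind2} for $j-1$. This proves \eqref{ind1}. For $j<k$, the expression in \eqref{ind1} is a monic polynomial of degree $M$ in the $i$-th register of $x_j$, with coefficients in $K$. Its roots have multiplicity at most $M$, and \eqref{ind2} follows.

Since $\bar u_k=0$, we have $\Phi_m(\bar u_{k-1})=0$. So \eqref{ind1} for $j=k$ and $i=3$ says that $\ord(u_k^Q-\eps_k)\geq Qe_k>e_k$. Therefore $\ord u_k=e_k/Q$. Finally, $h(x_k)-u_k=(1-\chi_{\iT}(s_k))(1-u_k)$ has order at least $Me_k$. Hence $\ord h(x_k)=e_k/Q$, which proves \eqref{claim}.
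\end{proof}

Thus $W^0$, as an open and closed subscheme of $W$, is finite and flat over the $\lambda$-line. Let $b_n$ be its degree. Counting with multiplicity, we have
\begin{equation}\label{an}
a_n=1+D^n-b_n,
\end{equation}
and we are free to compute $b_n$ at $\lambda=0$.

\begin{prop}\label{boundary}
We have
\[
b_n=\Delta^n\sum_{\sigma\in\cI^{\Z/n\Z}}\ \prod_b\bigl(1+pQ^{-|b|}\bigr),
\]
where $b$ runs over the occurrences of accepting blocks in the cyclic word $\sigma$.
\end{prop}

\begin{proof}
At $\lambda=0$ the $y_k$ occur only in \eqref{e1}, and they contribute a factor $p^{4n}$. By Lemma~\ref{mult}(ii), removing the exponent $p$ in \eqref{e2} contributes another factor $p^{4n}$. By the same lemma we may split each $\pi(s_k)$ into linear factors. This fixes the $s_k$, and each word $\sigma$ arises $g^n$ times. It remains to find, for fixed $\sigma$, the length $L(\sigma)$ of the solutions with all $\eps_k=0$ of the system
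\begin{equation}\label{wordsys}
F_{\sigma_{k-1}\sigma_k,i}(x_k,x_{k-1},\eps_k)=0,\qquad \eps_{k+1}^{pq}=h_k^p\eps_k.
\end{equation}
Here $h_k=u_k$ for $k$ in the set $\cT=\{k:\sigma_k=\iT\}$, and $h_k=1$ otherwise.

For $k\in\cT$, the equation for $u_k$ has the form $(u_k^Q-\phi_k-\eps_k)^E=0$, where $\phi_k$ is $\Phi_m(u_{k-1})$ or $1$. The other register equations involve neither these variables $u_k$ nor any $\eps_j$. They define a finite scheme $V$ in the other register variables, of length $M^{3n-\#\cT}$. By Lemma~\ref{mult}(i), the coordinate ring of \eqref{wordsys} is free over that of $V$. So the multiplicity of a solution is its multiplicity in $V$ times its multiplicity in the fiber.

Fix a point of $V$, so that the $\phi_k$ become constants. Remove the exponents $E$, which contribute $E^{\#\cT}$, and substitute $\eps_k=u_k^Q-\phi_k$ for $k\in\cT$. We examine the term $h_k^p\eps_k$ near $\eps_k=0$.
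\begin{itemize}
\item If $k\notin\cT$, it is the local coordinate $\eps_k$.
\item If $k\in\cT$ and $\phi_k\neq0$, there are $Q$ possible values of $u_k$. At each of them the term is a unit times the local coordinate $\eps_k$.
\item If $k\in\cT$ and $\phi_k=0$, the only value is $u_k=0$, and the term is $u_k^{Q+p}$.
\end{itemize}
The competing term $\eps_{k+1}^{pq}$ has order at least $pq>Q+p$. So by Lemma~\ref{mult}(iii), the solutions in the fiber with all $\eps_k=0$ have length $M^{\#\cT}(1+p/Q)^r$, where $r=\#\{k\in\cT:\phi_k=0\}$. Hence $L(\sigma)$ is $M^{3n}$ times the average of $(1+p/Q)^r$ over the points of $V$, weighted by multiplicity.

By Lemma~\ref{inblock}, $\phi_k$ can vanish only at the end of a block. Distinct occurrences of blocks are disjoint. The registers in a block before its final $\iT$ satisfy equations involving no other variables, and they occur in no other equation of $V$. So they define a direct factor of $V$, and different blocks are independent in the average. Within a block, each equation is a fixed power of a polynomial with simple roots. Weighting by multiplicity therefore gives the distribution of Proposition~\ref{machine}. An accepting block $b$ contributes the factor $1+(p/Q)Q^{1-|b|}$, and any other block contributes $1$.
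\end{proof}

\begin{proof}[Completion of the proof]
Expanding the product in Proposition~\ref{boundary} amounts to selecting some of the accepting blocks. So $b_n/\Delta^n$ is the total weight of the tilings of $\Z/n\Z$ by single instructions, each of weight $1$, and accepting blocks $b$, each of weight $pQ^{-|b|}$. The generating function of the tiles is
\[
\Theta(t)=(\#\cI)\,t+p\sum_{J\geq1}c_J(t/Q)^{2J+2}.
\]
A tiling is specified by the tile covering $0$, the position of $0$ in that tile, and the sequence of the remaining tiles. Therefore $\sum b_n(t/\Delta)^n=t\Theta'(t)/(1-\Theta(t))$, which gives
\[
\exp\left(\sum_{n\geq1}b_n\frac{t^n}n\right)=\frac1{1-\Theta(\Delta t)}.
\]
With \eqref{an} and $B=\Delta/Q$ we obtain \eqref{formula}. The count is the same for both fields $K$, so the periodic points are simple by Lemma~\ref{simple}. Every choice in the construction was effective.
\end{proof}

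\section{Proof of Theorem 3}\label{undec}

\begin{proof}
The numbers $a_n$ can be computed from $f$ using Gr\"obner bases. Rationality asserts that there is an element of $\Q(t)$ which agrees with $\zeta_f$ in every coefficient, so it is a $\Sigma^0_2$ property. For hardness we may take $N=9$, since extra coordinates can be mapped to $0$. We use a version of the classical encoding of computation histories in Post's problem, arranged so that the solutions can be counted.

Let $\Omega$ be a finite alphabet with a distinguished subset $\Omega_0$, let $\diamond$ be a new symbol, and let $\rho:(\Omega\cup\{\diamond\})^2\to\Omega$. Extend $\rho$ to nonempty words over $\Omega$ by
\[
\rho(v_1\cdots v_r)=\rho(\diamond,v_1)\rho(v_1,v_2)\cdots\rho(v_r,\diamond).
\]
Given a letter $C_0\in\Omega$, put $C_{n+1}=\rho(C_n)$, so that $|C_n|=n+1$. Let $Z$ be the set of $n$ for which $C_n$ contains a letter of $\Omega_0$.

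Finiteness of $Z$ is $\Sigma^0_2$-hard. Indeed, a Turing machine started on a blank tape is a cellular automaton in which each cell is updated from itself and its two neighbors. Two applications of a suitable $\rho$, reading $\diamond$ as blank, perform one such update. The first records adjacent pairs of cells and the second applies the rule, so the word grows by one cell at each end. Now take a machine which enumerates a given recursively enumerable set and enters a special state once for each new element, and let $\Omega_0$ detect that state. Then $Z$ is finite if and only if the enumerated set is finite. The latter property is $\Sigma^0_2$-complete \cite[Chapter IV]{Soare}.

Let $\Gamma=\Omega\cup\{\diamond\}$, and let $\Sigma$ be the disjoint union of $\Gamma$, $\Gamma^2$ and a start letter $*$. For a nonempty word $U$ over $\Omega$, let $\langle U\rangle$ be the word over $\Gamma^2$ listing the consecutive pairs of letters in ${\diamond}U{\diamond}$. Let $\cL$ consist of all words
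\[
w={*}\langle U_0\rangle\cdots\langle U_{n-1}\rangle\,U_n{\diamond}\qquad(n\geq0)
\]
in which the $U_j$ are nonempty words over $\Omega$ and $U_n$ contains a letter of $\Omega_0$. This language is regular. Define $\mu$ and $\nu$ as follows.
\begin{itemize}
\item $\mu(*)$ is empty, and $\nu(*)=C_0{\diamond}$.
\item For $(v,v')\in\Gamma^2$, $\mu(v,v')=v'$. The word $\nu(v,v')$ is $\rho(v,v')$, followed by $\diamond$ if $v'=\diamond$.
\item For $v\in\Gamma$, $\mu(v)=v$ and $\nu(v)$ is empty.
\end{itemize}
Then
\[
\mu(w)=U_0{\diamond}U_1{\diamond}\cdots U_n{\diamond},\qquad
\nu(w)=C_0{\diamond}\rho(U_0){\diamond}\cdots\rho(U_{n-1}){\diamond}.
\]
These agree exactly when $U_j=C_j$ for all $j\leq n$. So there is one solution for each $n\in Z$, and its length is $1+\sum_{j=0}^n(j+2)=(n+2)(n+3)/2$. Reducing the map of Theorem~\ref{universal} mod $p$, we obtain an inseparable map over $\F_p$ with
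\[
\zeta_f(\A^9(\Fb);t)=\frac{1-At-p\sum_{n\in Z}(Bt)^{(n+2)(n+3)+2}}{(1-t)(1-Dt)}.
\]
If $Z$ is finite, this is rational. Fabry's gap theorem states that a power series whose $j$-th nonzero term has exponent $n_j$, with $n_j/j\to\infty$, is singular at every point of its circle of convergence. So if $Z$ is infinite, then $|t|=1/B$ is a natural boundary and $\zeta_f$ is transcendental. This proves $\Sigma^0_2$-completeness.

Finally, suppose that there were a computable degree bound. From finitely many coefficients of $\zeta_f$ we could then either rule out rationality or find the only rational function that could equal $\zeta_f$. Searching for a coefficient where the two differ would enumerate the maps with irrational zeta function, which we have shown to be impossible.
\end{proof}

\section{Concluding Remarks}

The maps used for Theorem~\ref{undecidable} have zeta functions that are either rational or have a natural boundary. So algebraicity of $\zeta_f$, and meromorphic continuation to $\C$, are undecidable as well. Since every periodic point is simple, none of our conclusions changes if periodic points are counted with multiplicity.

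Rationality always holds for inseparable maps in dimension $1$, can fail in dimension $2$, and is undecidable from dimension $9$ on. Four of our nine coordinates serve only to remember the previous state of the machine, so there may be room to lower the dimension.

\begin{question}
Is there an algorithm that decides whether an inseparable polynomial map of $\A^2$ over $\F_p$ has a rational zeta function?
\end{question}

In dimension $1$ every nonconstant polynomial is proper, and the mechanism used here is absent. In particular, our methods do not reach Bridy's question about $x^2+1$ \cite[Question 2]{B1}.

\end{document}
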